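\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\wedge}
\newcommand{\Dl}{\Delta}
\newcommand{\Gm}{\Gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\dl}{\delta}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
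\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Integral chains on symmetric spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Strickland's de Rham chains are the values on suspension spectra of a
 symmetric monoidal chain functor that needs rational coefficients.
 We construct a counterpart over any commutative ring $R$.  It comes
 from a single weak symmetric monoidal Quillen equivalence between
 $HR$-modules and chain complexes, in place of the known zig-zags.  We
 also determine exactly when a chain functor can be lax, oplax or
 strong symmetric monoidal.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a functor $\Xi$ from symmetric spectra to
chain complexes over an arbitrary commutative ring $R$.  On cofibrant
spectra it calculates homology with coefficients in $R$, and it
respects both the smash product and its symmetry.

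We first recall the rational case.  Over a field $\K$ of
characteristic zero, Strickland used polynomial differential forms to
attach a complex $\Phi_*(X)$ to each simplicial set $X$.  His main
results \cite[Theorems 2.9 and 2.10]{St} say that $\Phi$ is lax
symmetric monoidal, that it calculates $H_*(X;\K)$, and that
\[ \Phi_*(X)=\colim_A\Hom(\tH_*(S^A),\tN_*(S^A\sm X_+)), \]
where the colimit is over finite sets and injections.  The right hand
side makes sense with any symmetric spectrum in place of
$\Sg^\infty X_+$, and this is the advantage of $\Phi$ over normalised
chains.  Strickland announced that he and Schwede had each found such
an extension $\Psi$, giving one symmetric monoidal Quillen functor
from rational spectra to chain complexes.  We know of no published
account, although $\Psi$ is essentially a composite of functors that
appear in \cite{Sh2}.

For general rings, as far as we know, only zig-zags have been
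available.  Schwede and Shipley \cite[Appendix B]{SS1} gave one that
does not respect products.  Shipley \cite{Sh2} then joined
$HR$-modules to chain complexes by three weak monoidal Quillen
equivalences, and recorded that she had not found a single one
\cite[Remark 2.6]{Sh2}.  Richter and Shipley \cite{RSh} adapted her
chain to commutative algebras, and Williamson \cite{Wi} adapted it to
flat model structures over $\Q$.

We will remove the restriction on the coefficients.
Theorem~\ref{thm-equiv} gives a single weak symmetric monoidal Quillen
equivalence between $HR$-modules and chain complexes, for every $R$,
using positive model structures.  It also gives a variant without
symmetry for the absolute model structures, which is the equivalence
sought by Shipley.  The functor $\Xi$ comes from the symmetric
version.  When $\Q\subseteq R$ it receives a multiplicative comparison
map from $\Psi$, and we recover the homology of $\Phi_*(X)$ as a
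special case (Theorem~\ref{thm-chains}).

Our functor is oplax, whereas Strickland's is lax.  One would most
like to have a lax symmetric functor over $\Z$, or even a strong one,
and to dispense with positivity.  Theorem~\ref{thm-class} shows that
each of these is impossible, and so settles the existence question for
all three kinds of symmetric monoidal structure.  We do not decide
whether there can be a strong monoidal functor that is not symmetric.
Nor do we give a one-step comparison between commutative $HR$-algebras
and $E_\infty$ differential graded algebras in general.

The construction combines two earlier ideas.  Schwede \cite{Sc}
compared $S$-modules with symmetric spectra by mapping out of the
smash powers of a desuspended sphere, using the positive model
structure.  Petersen \cite{Pe} and Richter and Sagave \cite{RSa} made
integral cochains strictly commutative by allowing them to depend on a
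finite set; Petersen does this with tensor powers of a resolution.
Chain complexes lack the simplicial structure used by Schwede, so we
take tensor powers of the cosimplicial complex $N(\Dl^\bullet)$
instead.

Appendix~\ref{apx} collects the facts about model structures that we
use.

\section{Tensor power chains}\label{sec-defs}

Fix a commutative ring $R\neq 0$.  We write $\Ch$ for the category of
unbounded complexes of $R$-modules with its projective model
structure, $N$ for normalised chains with coefficients in $R$, and
$\nabla$ for the shuffle map.  We write $\CS$ for the category of
symmetric spectra of simplicial sets.  Spectra are indexed by finite
sets, and $1$ denotes a singleton.  The left adjoint of evaluation at
$A$ is $F_A$.  We put $S^c=F_1S^1$; the canonical map $S^c\to S$ is a
cofibrant replacement of the sphere in all our model structures.
\emph{Positive cofibrant} will mean cofibrant in the positive
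projective structure.

\begin{definition}
 For a finite set $A$ and a simplicial set $X$, we put
 \[ N^A(X)=\int^{[k]}R[X_k]\ot N(\Dl^k)^{\ot A}. \]
 Thus $N^A$ preserves colimits, $N^A(\Dl^k)=N(\Dl^k)^{\ot A}$ and
 $N^1=N$.  There is a natural map
 \[ \dl\colon N^{A\amalg B}(X\times X')\to N^A(X)\ot N^B(X'),\qquad
    (x,x')\ot(u\ot v)\mapsto(x\ot u)\ot(x'\ot v). \]
 For pointed $K$ we put $\tN^A(K)=N^A(K)/N^A(*)$.  Then $\dl$ induces
 a map $\tN^{A\amalg B}(K\sm K')\to\tN^A(K)\ot\tN^B(K')$.
\end{definition}

Put $L=\tN(S^1)$, where $S^1=\Dl^1/\partial\Dl^1$, so that $L$ is a
copy of $R$ in degree one.  The shuffle map identifies the invertible
complex $L^A=L^{\ot A}$ with $\tH_*(S^A;R)$.

\begin{definition}\label{defn-Gamma}
 For $C\in\Ch$, let $\Gm(C)_A$ be the simplicial $R$-module
 \[ [k]\mapsto\Ch\bigl(N(\Dl^k)^{\ot A},\,L^A\ot C\bigr). \]
 Tensoring chain maps together gives products
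 $\Gm(C)_A\sm\Gm(D)_B\to\Gm(C\ot D)_{A\amalg B}$, which are bilinear,
 associative, unital and symmetric.  The Dold--Kan theorem identifies
 $\Gm(R)_1$ with $\tR[S^1]$.  As $HR_A=\tR[S^1]^{\ot A}$,
 multiplication gives a map $HR\to\Gm(R)$ of commutative monoids in
 symmetric sequences.  This makes $\Gm(C)$ an $HR$-module, and the
 products factor through $\Gm(C)\sm_{HR}\Gm(D)$.  So $\Gm$ is a lax
 symmetric monoidal functor from $\Ch$ to $HR$-modules.
\end{definition}

We need two modifications of this.

\begin{definition}
 Put $A_+=A\amalg\{\infty\}$, and let $\Gm'(C)_A$ be
 \[ [k]\mapsto\Ch\bigl(N(\Dl^k)^{\ot A_+},\,L^A\ot C\bigr). \]
 We define products as before, using the Alexander--Whitney diagonal
 on the factor indexed by $\infty$.  They are associative and unital.
 The augmentation of that factor gives a monoidal transformation
 $\Gm\to\Gm'$.  The augmentation is a two-sided counit, so left and
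 right multiplication by an element of $\Gm(R)$ agree under the
 symmetry.  Thus $\Gm'$ is a lax monoidal functor to $HR$-modules.
\end{definition}

\begin{definition}
 Let $O_A$ be the simplicial set whose $k$-simplices are
 $(k+1)$-tuples of total orders on $A$.  It is contractible, and
 $\Sg_A$ acts freely on it.  For a symmetric sequence $M$ put
 $(bM)_A=\Map(O_A,M_A)$, the usual cofree construction of equivariant
 topology.  Restriction of orders gives maps
 $O_{A\amalg B}\to O_A\times O_B$ that are coassociative, counital and
 cocommutative.  So $b$ is lax symmetric monoidal, and constant maps
 give a monoidal transformation $M\to bM$.  It follows that $b$
 induces a lax symmetric monoidal endofunctor of $HR$-modules.
\end{definition}

The functors $\Gm$, $b\Gm$, $\Gm'$ and $b\Gm'$ are accessible and
preserve limits, so they have left adjoints.  We write $\Lm$ for the
left adjoint of $\Gm$, and put $\Xi(T)=\Lm(HR\sm T)$ for $T\in\CS$.

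\begin{definition}\label{defn-Psi}
 When $\Q\subseteq R$, we put
 \[ \Psi(T)=\colim_A\Hom(L^A,\tN(T_A)). \]
 The colimit is over finite sets and injections, with transition maps
 coming from $L^B\ot\tN(T_A)\to\tN(S^B\sm T_A)\to\tN(T_{B\amalg A})$.
 The maps $\tN(T_A)\ot\tN(T'_B)\to\tN((T\sm T')_{A\amalg B})$ given by
 $\nabla$ induce a lax symmetric monoidal structure
 $\mu\colon\Psi(T)\ot\Psi(T')\to\Psi(T\sm T')$.  When $R$ is a field,
 \cite[Section 6]{St} identifies $\Psi(\Sg^\infty X_+)$ with
 $\Phi_*(X)$, compatibly with products.
\end{definition}

We can now state what will be proved.

\begin{theorem}\label{thm-equiv}
 Let $R$ be any commutative ring.
 \begin{itemize}
  \item[(a)] The functor $\Gm$ is the right adjoint in a weak
   symmetric monoidal Quillen equivalence between $\Ch$ and
   $HR$-modules with the positive projective model structure.  The
   same holds for $b\Gm$ and the positive flat structure.
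  \item[(b)] The functor $\Gm'$ is the right adjoint in a weak
   monoidal Quillen equivalence between $\Ch$ and $HR$-modules with
   the absolute projective model structure.  The same holds for
   $b\Gm'$ and the absolute flat structure.
 \end{itemize}
\end{theorem}

\begin{corollary}\label{cor-alg}
 \begin{itemize}
  \item[(a)] For every $R$, the functor $\Gm'$ is a right Quillen
   equivalence from differential graded $R$-algebras to $HR$-algebras.
  \item[(b)] If $\Q\subseteq R$, then $\Gm$ and $b\Gm$ are right
   Quillen equivalences from commutative differential graded
   $R$-algebras to commutative $HR$-algebras, with the positive
   projective and positive flat structures respectively.
 \end{itemize}
\end{corollary}

\begin{theorem}\label{thm-chains}
 \begin{itemize}
  \item[(a)] For every $R$, the functor $\Xi$ is oplax symmetric
   monoidal, and $\Xi(F_AK)=\Hom(L^A,\tN^A(K))$.  For positive
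   cofibrant $T$ and $T'$ there is a natural isomorphism
   $H_*\Xi(T)=H_*(T;R)$, and the structure map
   $\dl\colon\Xi(T\sm T')\to\Xi(T)\ot\Xi(T')$ is a quasiisomorphism.
  \item[(b)] If $\Q\subseteq R$, there is a natural map
   $\kappa\colon\Psi(T)\to\Xi(T)$ with
   $\dl\kappa\mu=\kappa\ot\kappa$.  It is a quasiisomorphism for
   positive cofibrant $T$.
  \item[(c)] If $\Q\subseteq R$, then $H_*\Psi(T)=H_*(T;R)$ naturally
   for all $T$, and $\Psi$ is left Quillen for all four model
   structures on $\CS$.  The map $\mu$ is a quasiisomorphism on
   cofibrant spectra.
 \end{itemize}
\end{theorem}

Part~(c) is in substance the result announced by Schwede and
Strickland.  We include it because it follows quickly from~(b).

\begin{definition}
 Fix one of the four model structures on $\CS$.  A \emph{chain
 functor} is a left Quillen functor $E\colon\CS\to\Ch$ such that
 $E(S^c)$ is quasiisomorphic to $R$.  We call it \emph{lax},
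 \emph{oplax} or \emph{strong symmetric} if it has a symmetric
 monoidal structure of that kind, and the structure map between
 $E(T\sm T')$ and $E(T)\ot E(T')$ is a quasiisomorphism for cofibrant
 $T$ and $T'$.  In the oplax case we also ask that the composite
 $E(S^c)\to E(S)\to R$ be a quasiisomorphism.
\end{definition}

\begin{theorem}\label{thm-class}
 \begin{itemize}
  \item[(a)] A lax symmetric chain functor exists if and only if
   $\Q\subseteq R$.
  \item[(b)] An oplax symmetric chain functor exists if and only if
   the model structure is positive.
  \item[(c)] There is no strong symmetric chain functor.
 \end{itemize}
\end{theorem}

By composing with $HR\sm(-)$ we see that the negative statements apply
to $HR$-modules as well.  In particular, the equivalences in
Theorem~\ref{thm-equiv}(a) cannot be replaced by strong symmetric
ones, and those in~(b) cannot be replaced by symmetric ones.

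\section{Tensor power chains on a simplicial set}

The complex $N(\Dl^k)^{\ot A}$ has a basis indexed by families
$(J_a)_{a\in A}$ of nonempty subsets of $[k]$.  Let $\Theta^A_k$ be
the span of the families whose union is $[k]$.  The next lemma and its
proof follow Strickland's splitting of $\Phi_*(X)$ in
\cite[Section 5]{St}.

\begin{lemma}\label{lem-split}
 If $A\neq\emptyset$ then, as a graded module, $N^A(X)$ is the direct
 sum of one copy of $\Theta^A_k$ for each nondegenerate $k$-simplex of
 $X$, for all $k$.  This splitting is compatible with monomorphisms.
\end{lemma}
\begin{proof}
 Let $\mathbb{E}$ be the category of surjections in the simplicial
 category.  A surjection $[k]\to[l]$ sends a family with union $[k]$
 either to zero or to a family with union $[l]$, so $\Theta^A$ is a
 functor on $\mathbb{E}$.  Sorting families by their union, which is
 nonempty, gives
 \[ N(\Dl^k)^{\ot A}=\bigoplus_{[l]\rightarrowtail[k]}\Theta^A_l. \]
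 By unique epi-mono factorisation, this exhibits
 $N(\Dl^\bullet)^{\ot A}$ as the left Kan extension of $\Theta^A$, if
 we ignore differentials.  So $N^A(X)$ is the coend of
 $R[X_k]\ot\Theta^A_k$ over $\mathbb{E}$.  The Eilenberg--Zilber lemma
 says that the restriction of $X$ to $\mathbb{E}$ is a coproduct of
 representable functors, one for each nondegenerate simplex.  The
 claim follows by the Yoneda lemma.
\end{proof}

\begin{lemma}\label{lem-cells}
 Let $E$ and $E'$ be functors from simplicial sets to $\Ch$ that
 preserve colimits and send monomorphisms to injections.  If a natural
 map $E\to E'$ is a quasiisomorphism on each $\Dl^k$, then it is
 always a quasiisomorphism.
\end{lemma}
\begin{proof}
 The skeleta $X^n$ of $X$ give short exact sequences
 \[ 0\to\bigoplus E(\partial\Dl^n)\to
    E(X^{n-1})\oplus\bigoplus E(\Dl^n)\to E(X^n)\to 0, \]
 and likewise for $E'$.  Induction on dimension proves the claim for
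 finite-dimensional $X$, and we then pass to the colimit.
\end{proof}

\begin{proposition}\label{prop-NA}
 Let $A$ and $B$ be nonempty.
 \begin{itemize}
  \item[(a)] For $\emptyset\neq A'\subseteq A$, the map
   $\tN^A(K)\to\tN^{A'}(K)$ given by augmenting the other factors is a
   quasiisomorphism.  In particular, $H_*\tN^A(K)=\tH_*(K;R)$.
  \item[(b)] $\tN^A$ is a left Quillen functor from pointed simplicial
   sets to $\Ch$.
  \item[(c)] The map
   $\dl\colon\tN^{A\amalg B}(K\sm K')\to\tN^A(K)\ot\tN^B(K')$ is a
   quasiisomorphism.
 \end{itemize}
\end{proposition}
\begin{proof}
 By Lemma~\ref{lem-split}, $N^A$ takes a monomorphism to an injection
 whose cokernel is a nonnegatively graded complex of free modules.
 Such a map is a cofibration.  The augmentation
 $N(\Dl^k)^{\ot A}\to R$ is a quasiisomorphism, so
 Lemma~\ref{lem-cells} proves the unreduced form of~(a).  The reduced
 form follows, and so does~(b).

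 By~(a), both $N^{A\amalg B}(\Dl^k\times\Dl^l)$ and
 $N^A(\Dl^k)\ot N^B(\Dl^l)$ are quasiisomorphic to $R$ by their
 augmentations, and $\dl$ preserves augmentations.  Applying
 Lemma~\ref{lem-cells} in each variable gives the unreduced form
 of~(c).  We obtain the reduced form by dividing by the contributions
 of $K\times *$ and $*\times K'$.
\end{proof}

\begin{remark}
 For $A=\emptyset$ we have $N^A(X)=R[\pi_0X]$.  This is why $\Gm$
 needs a positive model structure, and why we use $A_+$ to define
 $\Gm'$.
\end{remark}

\section{The Quillen equivalence}

Put $\Xi_A(K)=\Hom(L^A,\tN^A(K))$.  From the definitions, pointed maps
$K\to\Gm(C)_A$ are the same as chain maps $\Xi_A(K)\to C$, so
$\Xi(F_AK)=\Xi_A(K)$.  Under this correspondence the products on $\Gm$
are induced by $\dl$.  In particular, the structure map
$S^1\sm\Gm(C)_A\to\Gm(C)_{1\amalg A}$ is induced by
\begin{equation}\label{eq-partial}
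 \partial\colon\Xi_{1\amalg A}(S^1\sm K)\xrightarrow{\ \dl\ }
 \Xi_1(S^1)\ot\Xi_A(K)=\Xi_A(K).
\end{equation}
For $\Gm'$ we replace $\tN^A$ by $\tN^{A_+}$, and the structure map is
induced by $\dl$ for the decomposition $(1\amalg A)_+=1\amalg A_+$.

\begin{lemma}\label{lem-omega}
 $\Gm(C)$ is a positive $\Om$-spectrum and $\Gm'(C)$ is an
 $\Om$-spectrum, both with homotopy groups naturally isomorphic to
 $H_*(C)$.  The map $\Gm(C)\to\Gm'(C)$ is a weak equivalence in
 positive levels.  The maps $\Gm(C)\to b\Gm(C)$ and
 $\Gm'(C)\to b\Gm'(C)$ are weak equivalences in all levels.
\end{lemma}
\begin{proof}
 For $A\neq\emptyset$ the functor $\Xi_A$ is left Quillen, and every
 complex is fibrant.  Thus $[K,\Gm(C)_A]$ is the set of maps
 $\Xi_A(K)\to C$ in the derived category.  Taking $K=S^j$ gives
 $\pi_j\Gm(C)_A\cong H_{j-|A|}(C)$.  By Proposition~\ref{prop-NA}(c)
 the map~\eqref{eq-partial} is a quasiisomorphism, so
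 $[K,\Gm(C)_A]\to[S^1\sm K,\Gm(C)_{1\amalg A}]$ is bijective for all
 $K$.  This proves the claims about $\Gm(C)$.  The same argument
 applies to $\Gm'(C)$ at every level, because $A_+$ is never empty.
 Proposition~\ref{prop-NA}(a) gives the comparison between them.  The
 last claim holds because $O_A$ is contractible and simplicial modules
 are Kan complexes.
\end{proof}

\begin{proposition}\label{prop-quillen}
 Each of the four functors in Theorem~\ref{thm-equiv} is a right
 Quillen equivalence for the stated model structure.
\end{proposition}
\begin{proof}
 By Proposition~\ref{prop-NA}(b), the functor $\Gm$ sends (trivial)
 fibrations to maps that are (trivial) Kan fibrations in positive
 levels, and $\Gm'$ does so in all levels.  Their values are fibrant
 by Lemma~\ref{lem-omega}.  So both are right Quillen, by (M1) and
 (M2) of Appendix~\ref{apx}.

 Next, let $f$ be a Kan fibration of pointed $\Sg_A$-simplicial sets,
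 and let $i$ be an equivariant monomorphism.  A lifting problem for
 $\Map(O_A,f)$ against $i$ is equivalent to one for $f$ against
 $(O_A)_+\sm i$.  The latter map is built from free $\Sg_A$-cells, so
 the problem has a solution whenever $f$ or $i$ is an underlying weak
 equivalence.  By (M1), (M2) and Lemma~\ref{lem-omega}, the functors
 $b\Gm$ and $b\Gm'$ are therefore right Quillen for the flat
 structures.

 The four derived functors are isomorphic by Lemma~\ref{lem-omega}, so
 it remains to show that $\Gm$ is a Quillen equivalence.  The map
 $HR\to\Gm(R)$ is an isomorphism at level one, between positive
 $\Om$-spectra with homotopy only in degree zero.  It is thus a stable
 equivalence.  Put $M_0=HR\sm S^c$.  Then $\Lm(M_0)=\Xi_1(S^1)=R$, and
 the adjunction unit at $M_0$ is the composite $M_0\to HR\to\Gm(R)$,
 which is a stable equivalence.  Both derived functors are exact and
 preserve sums; for $\Gm$ this follows from $\pi_*\Gm(C)=H_*(C)$.  The
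 modules for which the derived unit is an isomorphism thus form a
 localising subcategory.  It contains the generator $M_0$, so it is
 everything.  Finally, $\Gm$ reflects weak equivalences, so the derived
 counit is also an isomorphism.
\end{proof}

\subsection{Monoidal properties}

\begin{proof}[Proof of Theorem~\ref{thm-equiv}]
 It remains to check the two conditions in (M3).  For each of the four
 functors, the unit map from $HR$ to the image of $R$ is a stable
 equivalence.  As we have a Quillen equivalence, the adjoint of its
 restriction to $M_0$ is a quasiisomorphism.  This is the unit
 condition.

 The product condition concerns a natural map between two functors of
 a pair $(M,M')$ of cofibrant modules.  Both preserve homotopy
 colimits in each variable.  Using localising subcategories as above,
 we reduce to the case $M=M'=M_0$.  For $\Gm$, the map is then a shift
 of
 \[ \dl\colon\tN^{1\amalg 1}(S^1\sm S^1)\to\tN(S^1)\ot\tN(S^1), \]
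 so it is a quasiisomorphism by Proposition~\ref{prop-NA}(c).  Each of
 the other three functors receives a monoidal natural weak equivalence
 from $\Gm$, and is right Quillen for the positive projective
 structure.  The induced map of left adjoints is therefore comonoidal,
 and is a quasiisomorphism on the positive cofibrant modules $M_0$ and
 $M_0\sm_{HR}M_0$.  So the condition holds for these functors too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chains}(a)]
 The functor $HR\sm(-)$ is left Quillen and strong symmetric monoidal,
 which gives the monoidal statements.  For positive cofibrant $T$ the
 map $HR\sm T\to\Gm\Xi(T)$ is a stable equivalence, and the homotopy
 groups of the target are $H_*\Xi(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-alg}]
 By \cite[Theorem 3.12]{SS2}, a weak monoidal Quillen equivalence
 induces a Quillen equivalence of monoids, provided that the units are
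 cofibrant and the model structures lift to monoids.  These hypotheses
 hold for $\Ch$ and for the absolute projective structure
 \cite[Proposition 2.9]{Sh2}.  This proves~(a).

 For~(b) we use a commutative version of the same cell induction.
 Both functors are right Quillen on commutative algebras, and they are
 naturally weakly equivalent, so we need only treat $b\Gm$.  Write
 $\Lm^\flat$ for its left adjoint on modules, and $\Lm^{c}$ for its
 left adjoint on commutative algebras.  As $b\Gm$ preserves and
 reflects weak equivalences, it is enough to show that the unit
 $B\to b\Gm\Lm^cB$ is a stable equivalence for each cell algebra $B$.
 The unit is adjoint to a chain map
 $\chi_B\colon\Lm^\flat B\to\Lm^cB$.

 We claim that $HR\to B$ is a positive flat cofibration of modules and
 that $\chi_B$ is a quasiisomorphism.  For $B=HR$, the map $\chi_B$ is
 the identity of $R$.  Suppose that the claim holds for $B$, and that
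 $B'$ is obtained by attaching a cell along a generating cofibration
 $M\to M'$ with cofibre $Q$.  Filter $B'$ by word length in $M'$, as
 in (M4).  The steps are positive flat cofibrations, with cofibres
 $B\sm Q^{\sm n}/\Sg_n$, where smash products are over $HR$.  Now
 $\Lm^c$ takes the free algebra on $M$ to the free algebra on
 $\Lm^\flat M$, and similarly for $M'$.  So $\Lm^cB'$ has a
 corresponding filtration with quotients
 $\Lm^cB\ot(\Lm^\flat Q)^{\ot n}/\Sg_n$.  As the unit is a ring map,
 $\chi_{B'}$ preserves these filtrations.  On the $n$th quotient it is
 obtained by taking $\Sg_n$-coinvariants in
 \[ \Lm^\flat(B\sm Q^{\sm n})\to
    \Lm^\flat B\ot(\Lm^\flat Q)^{\ot n}\to
    \Lm^cB\ot(\Lm^\flat Q)^{\ot n}. \]
 The first map is a quasiisomorphism, by Theorem~\ref{thm-equiv} and
 the five lemma applied to $HR\to B\to B/HR$.  The second is one by
 induction, as $\Lm^\flat Q$ is cofibrant.  Coinvariants are exact
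 because $\Q\subseteq R$, so the claim holds for $B'$.  At limit stages
 we use exactness of filtered colimits.

 Finally, the module unit $B\to b\Gm\Lm^\flat B$ is a stable
 equivalence, because this is true for $HR$ and for the cofibrant
 module $B/HR$.  Composing with $b\Gm(\chi_B)$ completes the proof.
\end{proof}

\section{The colimit description}

We next describe $\Xi(T)$ in a form that can be compared with
Definition~\ref{defn-Psi}.

\begin{proposition}\label{prop-colim}
 The complex $\Xi(T)$ is the universal target of a family of chain maps
 \[ f_A\colon\Hom(L^A,\tN^A(T_A))\to\Xi(T) \]
 that are compatible with bijections and satisfy
 $f_{1\amalg A}\sigma_*=f_A\partial$ on $\Xi_{1\amalg A}(S^1\sm T_A)$.
 Here $\sigma$ is the structure map of $T$.  The restriction of the
 oplax structure map to $\Xi_{A\amalg B}(T_A\sm T'_B)$ is
 $(f_A\ot f_B)\dl$.
\end{proposition}
\begin{proof}
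 By~\eqref{eq-partial}, such a family with target $C$ is precisely a
 map of spectra $T\to\Gm(C)$.  The oplax structure is adjoint to the
 products on $\Gm$, which are induced by $\dl$.
\end{proof}

For the rest of this section we assume that $\Q\subseteq R$.

\begin{lemma}\label{lem-rho}
 There are natural chain maps $\rho^A\colon\tN(K)\to\tN^A(K)$,
 compatible with bijections of $A$, such that $\rho^1$ is the identity
 and
 \[ \dl\rho^{A\amalg B}\nabla=\rho^A\ot\rho^B\colon
    \tN(K)\ot\tN(K')\to\tN^A(K)\ot\tN^B(K'). \]
 If $A\neq\emptyset$ then $\rho^A$ is a quasiisomorphism.
\end{lemma}
\begin{proof}
 It is enough to work with unreduced chains.  Let $\Om_k$ be the
 algebra of polynomial forms on $\Dl^k$ with coefficients in $R$.  For
 a $d$-simplex $x$ and a $d$-form $\omega$ put
 $\ip{x,\omega}=(-1)^{d(d-1)/2}\int_x\omega$.  By Stokes's theorem
 this pairing is a chain map.  The shuffles triangulate a product of
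 simplices, so Fubini's theorem gives
 \begin{equation}\label{eq-fubini}
  \ip{\nabla(x\ot y),\omega\times\upsilon}=
   (-1)^{|y||\omega|}\ip{x,\omega}\ip{y,\upsilon}.
 \end{equation}
 Whitney's elementary forms give a chain map
 $w\colon N(\Dl^k)^\vee\to\Om_k$, natural in $[k]$, with
 $\ip{x,w(u)}=\ip{x,u}$; see \cite[Chapter 2]{Du}.  As $N(\Dl^k)$ is
 finitely generated and free, we can define $\rho^A$ on it by
 \[ \bigl\langle\rho^A(x),\textstyle\bigotimes_au_a\bigr\rangle=
    \bigl\langle x,\textstyle\bigwedge_aw(u_a)\bigr\rangle. \]
 This is natural in $[k]$, so it extends to all simplicial sets.  It
 is compatible with bijections because $\Om_k$ is commutative, and
 $\rho^1$ is the identity.

 By naturality we need only check the product formula on
 $N(\Dl^k)\ot N(\Dl^l)$.  Take $u=\bigotimes_{a\in A}u_a$ and
 $v=\bigotimes_{b\in B}v_b$, and put $\omega=\bigwedge_aw(u_a)$ and
 $\upsilon=\bigwedge_bw(v_b)$.  For any simplex $z$ of
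 $\Dl^k\times\Dl^l$, naturality of $w$ gives
 $\ip{\dl\rho^{A\amalg B}(z),u\ot v}=\ip{z,\omega\times\upsilon}$.
 The formula now follows from~\eqref{eq-fubini}.

 Lastly, $\rho^A$ is the identity on $\Dl^0$, so it is a
 quasiisomorphism on each $\Dl^k$.  For $A\neq\emptyset$ we can apply
 Lemma~\ref{lem-cells}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chains}(b) and (c)]
 Consider the maps $f_A\rho^A\colon\Hom(L^A,\tN(T_A))\to\Xi(T)$.  They
 are compatible with bijections.  On $L\ot\tN(T_A)$ we have
 $\dl\rho^{1\amalg A}\nabla=1\ot\rho^A$, so by
 Proposition~\ref{prop-colim} they are also compatible with the
 inclusions $A\to 1\amalg A$.  They therefore induce a map
 $\kappa\colon\Psi(T)\to\Xi(T)$.  The identity
 $\dl\kappa\mu=\kappa\ot\kappa$ is the product formula of
 Lemma~\ref{lem-rho}.

 Any two injections with the same source and the same finite target
 differ by a permutation of the target.  So $\Psi(T)$ is the
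 sequential colimit of the coinvariants
 $\Hom(L^{\ot n},\tN(T_n))_{\Sg_n}$.  As $\Q\subseteq R$, it follows
 that $\Psi$ sends monomorphisms to injections, and positive level
 equivalences to quasiisomorphisms.  Moreover, $\Psi$ is obtained by
 extending scalars from the case $R=\Q$, where all injections are
 cofibrations.  It therefore sends monomorphisms to cofibrations.  It
 also preserves colimits, and so is a left adjoint.

 Now take $T=F_AK$ with $A\neq\emptyset$.  The space $T_{B\amalg A}$
 is induced from the $\Sg_B$-space $S^B\sm K$, so the corresponding
 term of the sequential colimit is
 $\Hom(L^{B\amalg A},\tN(S^B\sm K))_{\Sg_B}$.  The shuffle map
 $L^B\ot\tN(K)\to\tN(S^B\sm K)$ is an equivariant quasiisomorphism.
 Hence $\Hom(L^A,\tN(K))\to\Psi(F_AK)$ is a quasiisomorphism.  Its
 composite with $\kappa$ is induced by $\rho^A$, so $\kappa$ is a
 quasiisomorphism for $F_AK$.  Induction over cells extends this to
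 all positive cofibrant spectra, which proves~(b).

 Every spectrum has a functorial positive cofibrant replacement, which
 is a weak equivalence in positive levels.  So~(a) and~(b) give
 $H_*\Psi(T)=H_*(T;R)$ for all $T$.  In particular $\Psi$ inverts
 stable equivalences.  All our cofibrations are monomorphisms, so
 $\Psi$ is left Quillen.  For positive cofibrant spectra, the identity
 $\dl\kappa\mu=\kappa\ot\kappa$ shows that $\mu$ is a
 quasiisomorphism.  For spectra that are cofibrant in any of the other
 structures, we pass to positive cofibrant replacements, which does
 not change the stable homotopy type of the smash product.
\end{proof}

\section{Obstructions}

The existence statements in Theorem~\ref{thm-class} follow from
Theorems~\ref{thm-equiv}(a) and~\ref{thm-chains}(c).  We turn to the
converses.  The first needs no Quillen adjunction.

\begin{proposition}\label{prop-lax}
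 Let $E$ be a lax symmetric monoidal functor, not necessarily unital,
 from positive cofibrant spectra to $\Ch$.  Suppose that
 \begin{itemize}
  \item[(1)] $E$ sends stable equivalences to quasiisomorphisms, and
   the induced functor of $\infty$-categories preserves colimits;
  \item[(2)] $E(S^c)$ is quasiisomorphic to $R$;
  \item[(3)] the products $E(T)\ot^{\mathbb{L}}E(T')\to E(T\sm T')$
   are equivalences.
 \end{itemize}
 Then $\Q\subseteq R$.
\end{proposition}
\begin{proof}
 Fix a prime $p$, and let $G$ be cyclic of order $p$.  Put $U=F_2S^0$
 and $W=(S^2)^{\sm p}$, and let $G$ permute the factors of $W$ and of
 $U^{\sm p}$.  For pointed $K$, put $P(K)=E(K\sm S^c)$.  The
 $\infty$-category of pointed spaces is freely generated under
 colimits by $S^0$, as a pointed $\infty$-category.  So~(1) and~(2)
 show that $P(K)$ is naturally equivalent to $\tN(K)$.

 The canonical map $U\sm S^2\to S$ is a stable equivalence.  Its $p$th
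 smash power is $G$-invariant, because $G$ acts trivially on
 $S^{\sm p}=S$.  We thus have an invariant stable equivalence
 \[ \lambda\colon U^{\sm p}\sm W\sm S^c\to S^c \]
 of positive cofibrant spectra.  The homology of $E(U)$ is a copy of
 $R$ in degree $-2$; choose a cycle $u$ representing a generator.  Let
 $D$ be the $2p$-fold suspension of $E(S^c)$, and define
 \[ \theta\colon P(W)\to D,\qquad
    \theta(c)=E(\lambda)(u^p\cdot c). \]
 By~(3), this is a quasiisomorphism.  As $u$ has even degree and the
 products are symmetric, $u^p$ is fixed by $G$.  So $\theta(gc)=\theta(c)$
 for all $g\in G$.

 It follows that $\theta$ factors through the strict coinvariants of
 $P(W)$, and hence through the homotopy orbits $P(W)_{hG}$.  The fixed
 subspace $W^G$ is the diagonal copy of $S^2$.  As $G$ acts trivially
 on $P(W^G)$, the composite $P(W^G)_{hG}\to P(W)_{hG}\to D$ factors
 through a map $P(W^G)\to D$.  That map is zero in the derived
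 category, since its source and target are copies of $R$ in the
 different degrees $2$ and $2p$.  So, in the derived category,
 $\theta$ factors through the cofibre of $P(W^G)_{hG}\to P(W)_{hG}$.
 Now $G$ acts freely on $W/W^G$ away from the basepoint, and $P$
 preserves homotopy colimits.  This cofibre is therefore
 $P(\overline{W})$, where $\overline{W}=(W/W^G)/G$, and the map from
 $P(W)$ is induced by the projection $q\colon W\to\overline{W}$.

 Let $z\in\tN_{2p}(W;\Z)$ be the fundamental cycle.  It is
 $G$-invariant, because $G$ preserves the orientation of $W$.  The
 nondegenerate $2p$-simplices do not lie in $W^G$, so $G$ permutes
 them freely.  Thus $z=\sum_ggz_0$ for some chain $z_0$, and
 $q_*z=p\,q_*z_0$.  The chain groups of $\overline{W}$ are torsion
 free, so $q_*z_0$ is a cycle.  The isomorphism
 $\theta_*\colon\tH_{2p}(W;R)\to H_{2p}(D)\cong R$ therefore takes a
 generator to a multiple of $p$.  So $p$ is invertible in $R$.
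\end{proof}

The other two converses rest on the familiar fact that a cocommutative
differential graded coalgebra splits into components.  We prove the
form that we need.

\begin{lemma}\label{lem-interval}
 Let $i_0,i_1\colon C\to C'$ be maps of counital cocommutative
 differential graded coalgebras over a field, such that
 $(i_0,i_1)\colon C\oplus C\to C'$ is injective.  If $c\in C$ is a
 cycle of degree zero with counit $\epsilon(c)=1$, then $i_0c$ and
 $i_1c$ are not homologous.
\end{lemma}
\begin{proof}
 Suppose that $i_0c-i_1c=dy$.  Each homogeneous element of a graded
 coalgebra lies in a finite-dimensional graded subcoalgebra $V$, and
 $V+dV$ is a subcoalgebra closed under $d$.  We may therefore assume
 that $C$ and $C'$ are finite-dimensional.  Dualising gives a
 surjection $(C')^\vee\to C^\vee\times C^\vee$ of commutative
 differential graded algebras.  In degree zero this is a surjection of
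 commutative Artinian rings, so the idempotent $(\epsilon,0)$ lifts to
 an idempotent $e$.  From $e=e^2$ we get $(1-2e)\,de=0$.  As
 $(1-2e)^2=1$, we have $de=0$, so $e$ vanishes on boundaries.  But
 $e(i_0c-i_1c)=1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
 Any chain functor is left Quillen for the positive projective
 structure.  A lax symmetric one thus satisfies the hypotheses of
 Proposition~\ref{prop-lax}, and this completes~(a).

 For the other parts, let $E$ be an oplax or strong symmetric chain
 functor.  Choose a residue field $\K$ of $R$, and put
 $P(X)=\K\ot_RE(\Sg^\infty X_+)$.  This functor preserves colimits.
 The diagonal of $X$ makes $P(X)$ a counital cocommutative
 differential graded coalgebra, naturally in $X$.  By
 Lemma~\ref{lem-interval}, the following cannot all be true:
 \begin{itemize}
  \item[(i)] the counit $P(\Dl^0)\to\K$ is a quasiisomorphism;
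  \item[(ii)] the map $P(\partial\Dl^1)\to P(\Dl^1)$ is injective;
  \item[(iii)] the map $P(\Dl^1)\to P(\Dl^0)$ is a quasiisomorphism.
 \end{itemize}
 If the model structure is absolute, then $P$ is left Quillen, which
 gives (ii) and~(iii).  Also $E(S^c)\to E(S)$ is then a
 quasiisomorphism of cofibrant complexes, so the unit condition
 gives~(i).  This completes~(b).

 Now suppose that $E$ is strong, so that $P(\Dl^0)=\K$ and~(i) holds.
 Put $V=\K\ot_RE(S^c)$.  Then $P(X)\ot_\K V\cong\K\ot_RE(X_+\sm S^c)$
 is a left Quillen functor of $X$, even for a positive model
 structure.  As $H_*(V)=\K$, tensoring with $V$ reflects injections
 and quasiisomorphisms.  So (ii) and~(iii) hold as well, and this
 contradiction proves~(c).
\end{proof}

\appendix

\section{Recollections on model structures}\label{apx}

Both $\CS$ and the category of $HR$-modules have four standard
monoidal stable model structures, whose weak equivalences are the
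stable equivalences; see \cite{HSS}, \cite[Section 14]{MMSS} and
\cite{Sh1}.  Each is either \emph{projective} or \emph{flat}, and
either \emph{absolute} or \emph{positive}.  Call a finite set $A$
\emph{relevant} if the structure is absolute or $A\neq\emptyset$.

The projective cofibrations in $\CS$ are generated by the maps
$F_A(\partial\Dl^k_+\to\Dl^k_+)$ with $A$ relevant.  The flat
cofibrations are generated by the maps $G_A(i)$ with $A$ relevant.
Here $i$ is a monomorphism of pointed $\Sg_A$-simplicial sets, and
$G_A$ is left adjoint to evaluation at $A$ with its action.  For
$HR$-modules we smash these generators with $HR$, and fibrations are
detected in $\CS$.  We use the following facts and conventions.

\begin{itemize}
 \item[(M1)] A map is a projective trivial fibration if and only if it
  is a trivial Kan fibration at each relevant level.  It is a flat
  trivial fibration if and only if, at each relevant level, it has the
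  right lifting property for equivariant monomorphisms.
 \item[(M2)] A projective \emph{level fibration} is a map that is a
  Kan fibration at each relevant level.  A flat level fibration is one
  that, at each relevant level, has the right lifting property for
  equivariant monomorphisms that are underlying weak equivalences.  An
  object $T$ is fibrant if and only if $T\to *$ is a level fibration
  and $T_A\to\Om T_{1\amalg A}$ is a weak equivalence for all relevant
  $A$.  A level fibration between fibrant objects is a fibration.
 \item[(M3)] Following \cite[Definition 3.6]{SS2}, a Quillen pair with
  lax monoidal right adjoint is \emph{weak monoidal} if its left
  adjoint $E$ satisfies two conditions.  First, the oplax map
  $E(M\sm M')\to E(M)\ot E(M')$ is a weak equivalence for cofibrant
  $M$ and $M'$.  Second, for a cofibrant replacement $M_0$ of the
  unit, the induced map from $E(M_0)$ to the unit is a weak
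  equivalence.  The pair is \emph{symmetric} if the right adjoint is
  lax symmetric monoidal.
 \item[(M4)] Both positive structures lift to commutative
  $HR$-algebras \cite{Sh1}.  For $\Q\subseteq R$, the structure on
  $\Ch$ lifts to commutative differential graded algebras \cite{Hi}.
  In either setting, attaching a free commutative cell to $B$ along a
  map $f$ gives an algebra filtered by word length.  The $n$th step is
  a pushout of the product of $B$ with $f^{\square n}/\Sg_n$, where
  $f^{\square n}$ is the iterated pushout product \cite{Wh}.  If
  $f=HR\sm G_A(i)$, then $f^{\square n}/\Sg_n=HR\sm G_{n\times A}(j)$
  for an equivariant monomorphism $j$.  So if $A\neq\emptyset$ and $B$
  is cofibrant in the absolute flat structure on modules, then each
  step is a positive flat cofibration.
\end{itemize}

\end{document}
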